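\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
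\DeclareMathOperator{\Sym}{Sym}

\title{Almost finite projective modules of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We construct, in every characteristic,
  an almost finitely generated projective module
  that is not of almost finite rank,
  solving a problem of Gabber and Ramero.
  It is an injective finite \'etale extension
  that is not faithfully flat,
  which also settles a question of Andr\'e and Gabber.
  We determine the basic setups over which such examples exist.
  Over those of characteristic zero,
  every symmetric tensor category
  has a fiber functor to almost modules.
\end{abstract}

\maketitle

Let \((V,\fm)\) be a basic setup for almost ring theory~\cite{GR03};
i.e., \(V\) is a commutative ring
and \(\fm=\fm^{2}\) is an ideal with \(\fm\otimes_{V}\fm\) flat.
Every \(V^{a}\)-algebra has the form~\(A^{a}\) for a \(V\)-algebra~\(A\),
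and every \(A^{a}\)-module has the form~\(P^{a}\) for an \(A\)-module~\(P\).
The exact functor \(P\mapsto P^{a}\)
kills precisely the modules annihilated by~\(\fm\),
and it commutes with tensor products and exterior powers.\footnote{For
  exterior powers, this uses that \(\fm\) is generated by
  the \(r\)th powers of its elements for every \(r\geq1\),
  which follows from the flatness assumption
  by~\cite[Proposition~2.1.7]{GR03}.}
By~\cite[Lemma~2.4.15]{GR03},
\(P^{a}\) is almost finitely generated and almost projective
if and only if\footnote{The cited lemma gives a factorization
  in the almost category.
  Multiplying by further elements of~\(\fm\) makes it a factorization
  of \(A\)-modules.
  This suffices, since the elements \(\delta\in V\)
  admitting such a factorization form an ideal
  and \(\fm\) is idempotent.}
\begin{equation}\label{e:factor}
  \delta\cdot\id_{P}
  \text{ factors through a finite free \(A\)-module for every }
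  \delta\in\fm.
\end{equation}
We then call \(P^{a}\) \emph{almost finite projective}.
Following~\cite[Definition~4.3.9]{GR03},
such a module is \emph{of finite rank}
if \(\Lambda^{r}P^{a}=0\) for some~\(r\),
and \emph{of almost finite rank}
if each \(\eps\in\fm\) kills \(\Lambda^{r}P^{a}\)
for some~\(r\) depending on~\(\eps\).

\begin{example}[Gabber--Ramero]\label{x:structure}
  Modules of finite rank behave like vector bundles:
  They are locally free in the flat topology~\cite[Section~4.4]{GR03}.
  A module of almost finite rank
  still decomposes into pieces of constant rank~\cite[Theorem~4.3.28]{GR03}.
\end{example}

\begin{example}\label{x:reduced}
  If \(A\) is reduced,
  every almost finite projective \(A^{a}\)-module~\(P^{a}\)
  is of almost finite rank.
  Indeed, if \(\delta\cdot\id_{P}\) factors through~\(A^{n}\),
  then \(\delta^{n+1}\) kills \(Q\coloneqq\Lambda^{n+1}P\),
  so \(\delta\) kills every linear form on~\(Q\).
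  Since \(Q\) again satisfies~\eqref{e:factor},
  we get \(\delta\fm Q=0\).
\end{example}

In the introduction to~\cite[Chapter~4]{GR03},
Gabber and Ramero say that they cannot produce
a counterexample to the following,
though they suspect that one exists.

\begin{question}[Gabber--Ramero]\label{q:rank}
  Is every almost finite projective module of almost finite rank?
\end{question}

A map \(A^{a}\to B^{a}\) is \emph{finite \'etale}
if \(B^{a}\) is almost finite projective over~\(A^{a}\)
and almost projective over \(B^{a}\otimes_{A^{a}}B^{a}\).
A second question appears in the erratum to~\cite{And18}
that is included in~\cite{And20} and credited there to Gabber.
The answer is affirmative in finite rank,
which is the case needed in~\cite{And18}.

\begin{question}[Andr\'e, Gabber]\label{q:flat}
  Is every faithful almost finite projective module faithfully flat?
  Is this at least true for injective finite \'etale maps?
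\end{question}

We answer both questions negatively
with a single finite \'etale algebra (Theorem~\ref{t:main}).
We then show that in characteristic zero
every rigid symmetric monoidal category
can be realized in almost finite projective modules (Theorem~\ref{t:fiber}).

The obstruction to overcome is visible in Example~\ref{x:reduced}:
If \(\delta\) times a large identity matrix factors through rank~\(n\),
then \(\delta^{n+1}=0\).
The next lemma says that nilpotence is the only obstruction.
It is in the spirit of the stable range in invariant theory
(cf.~\cite{DP76}),
and its point is that \(n\) does not depend on~\(I\).
We write \([i=j]\) for the Kronecker symbol.

\begin{lemma}\label{l:split}
  Let \(W\) be a ring and \(\delta\in W\) with \(\delta^{N}=0\),
  where \(N\geq1\).
  Let \(n\coloneqq4N^{2}\).
  For any finite set~\(I\), the map
  \begin{equation*}
    W\longrightarrow
    \frac{W[x_{a,i},y_{a,i}\mid 1\leq a\leq n,\ i\in I]}
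    {\bigl\langle\sum_{a}x_{a,i}y_{a,j}-[i=j]\delta\bigm|i,j\in I\bigr\rangle}
  \end{equation*}
  admits a \(W\)-linear retraction.
\end{lemma}

\begin{proof}
  Let \(f_{ij}\coloneqq\sum_{a}x_{a,i}y_{a,j}-[i=j]t\),
  and for \(S\subset I\), let
  \begin{equation*}
    U_{S}\coloneqq
    \ZZ[t][x_{a,i},y_{a,i}\mid 1\leq a\leq n,\ i\in S]/
    \langle f_{ij}\mid i,j\in S\rangle.
  \end{equation*}
  We grade these rings by \(\deg x_{a,i}=\deg y_{a,i}=1\) and \(\deg t=2\).
  It suffices to find a \(\ZZ[t]\)-linear map
  \(\lambda\colon U_{I}\to\ZZ[t]/\langle t^{N}\rangle\) with \(\lambda(1)=1\),
  as we can then base change along \(t\mapsto\delta\).
  Note that the target vanishes in degrees \(\geq2N\).
  By a monomial we mean a monomial in the \(x_{a,i}\) and~\(y_{a,i}\).
  Its support is the set of \(i\in I\) that occur in it.

  We first construct, for \(\lvert S\rvert\leq2N\),
  degree-preserving \(\ZZ[t]\)-linear maps
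  \(\lambda_{S}\colon U_{S}\to\ZZ[t]/\langle t^{N}\rangle\)
  such that \(\lambda_{S}\) restricts to~\(\lambda_{T}\)
  along \(U_{T}\to U_{S}\) whenever \(T\subset S\).
  We use induction on~\(\lvert S\rvert\),
  starting with the quotient map~\(\lambda_{\emptyset}\).
  For \(S\neq\emptyset\),
  choose an injection \(c\colon S\times S\to\{1,\dotsc,n\}\), and let
  \begin{equation*}
    \mu_{ij}\coloneqq x_{c(i,j),i}\,y_{c(i,j),j}
    \qquad(i,j\in S).
  \end{equation*}
  Give weight~\(1\) to the variables occurring in some~\(\mu_{ij}\)
  and weight~\(0\) to the others,
  and refine this weight to a monomial order.
  Since \(c\) is injective,
  the \(\mu_{ij}\) are pairwise coprime
  and \(\mu_{ij}\) is the only term of weight~\(2\) in~\(f_{ij}\).
  Thus, for any \(T\subset S\),
  the \(f_{ij}\) with \(i,j\in T\) are monic over~\(\ZZ[t]\)
  with pairwise coprime leading monomials.
  By Buchberger's criterion they form a Gr\"obner basis,
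  so \(U_{T}\) is free over~\(\ZZ[t]\)
  on the set~\(M_{T}\) of monomials supported in~\(T\)
  that are divisible by no \(\mu_{ij}\) with \(i,j\in T\).
  As \(\mu_{ij}\) has support \(\{i,j\}\), we have
  \begin{equation*}
    M_{T}=\{\mu\in M_{S}\mid\supp\mu\subset T\}.
  \end{equation*}
  For \(\mu\in M_{S}\), set
  \(\lambda_{S}(\mu)\coloneqq\lambda_{\supp\mu}(\mu)\) if \(\supp\mu\neq S\),
  and \(\lambda_{S}(\mu)\coloneqq0\) otherwise.
  For \(T\subsetneq S\),
  the inductive hypothesis shows that
  \(\lambda_{S}\) and~\(\lambda_{T}\) agree on the basis~\(M_{T}\).
  This completes the induction.

  Now define a degree-preserving \(\ZZ[t]\)-linear map~\(\lambda\)
  on the polynomial ring in all the variables by
  \(\lambda(\mu)\coloneqq\lambda_{\supp\mu}(\mu)\) if \(\deg\mu<2N\),
  and \(\lambda(\mu)\coloneqq0\) otherwise.
  For \(\lvert S\rvert\leq2N\),
  it agrees with~\(\lambda_{S}\) on all monomials supported in~\(S\).
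  It remains to see that \(\lambda(\mu f_{ij})=0\) for every monomial~\(\mu\).
  If \(\deg\mu+2\geq2N\), this holds for degree reasons.
  Otherwise \(S\coloneqq\supp\mu\cup\{i,j\}\) has at most \(2N\) elements,
  and \(\lambda(\mu f_{ij})=\lambda_{S}(\mu f_{ij})=0\).
\end{proof}

We recognize finite \'etale maps
by the usual dual basis argument for the trace form.

\begin{lemma}\label{l:etale}
  Let \(A\to B\) be a map of \(V\)-algebras
  and \(\tr\colon B\to A\) an \(A\)-linear map.
  Suppose that for every \(\delta\in\fm\)
  there are finitely many \(x_{a},y_{a}\in B\) such that
  \begin{equation}\label{e:dual}
    \sum_{a}x_{a}y_{a}=\delta,
    \qquad
    \sum_{a}x_{a}\tr(y_{a}b)=\delta b=\sum_{a}y_{a}\tr(x_{a}b)
    \quad\text{for all }b\in B.
  \end{equation}
  Then \(A^{a}\to B^{a}\) is finite \'etale.
\end{lemma}

\begin{proof}
  By~\eqref{e:dual}, the \(A\)-module~\(B\) satisfies~\eqref{e:factor}.
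  Let \(e\coloneqq\delta\sum_{a}x_{a}\otimes y_{a}\in B\otimes_{A}B\).
  Then
  \begin{equation*}
    (b\otimes1)e
    =\sum_{a,c}\tr(y_{c}bx_{a})\,x_{c}\otimes y_{a}
    =\sum_{c}x_{c}\otimes\delta y_{c}b
    =(1\otimes b)e.
  \end{equation*}
  Hence \(b\mapsto(b\otimes1)e\)
  is a \(B\otimes_{A}B\)-linear map \(B\to B\otimes_{A}B\),
  and its composite with the multiplication is~\(\delta^{2}\).
  The elements~\(\delta^{2}\) generate~\(\fm\),
  so \(B\) satisfies~\eqref{e:factor} over \(B\otimes_{A}B\) as well.
\end{proof}

\begin{theorem}\label{t:main}
  For a basic setup \((V,\fm)\), the following are equivalent:
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item\label{i:rad}
      Every ideal of~\(V\) whose radical contains~\(\fm\)
      itself contains~\(\fm\).
    \item\label{i:rank}
      Every almost finite projective module over a \(V^{a}\)-algebra
      is of almost finite rank.
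    \item\label{i:flat}
      Every faithful almost finite projective module over a \(V^{a}\)-algebra
      is faithfully flat.
  \end{enumerate}
  When these conditions fail,
  there is an injective finite \'etale map of \(V^{a}\)-algebras
  that is neither of almost finite rank nor faithfully flat.
\end{theorem}

\begin{proof}
  Assume~\ref{i:rad},
  and let \(P\) be an \(A\)-module satisfying~\eqref{e:factor}.
  Given \(\delta\in\fm\), write \(\delta\cdot\id_{P}=uv\)
  with \(v\colon P\to A^{n}\) and \(u\colon A^{n}\to P\).
  Then \(\delta^{n+1}\) kills \(\Lambda^{n+1}P\).
  So the radical of the increasing union
  \(\bigcup_{r}\ann_{V}(\Lambda^{r}P)\) contains~\(\fm\).
  By~\ref{i:rad}, the union contains~\(\fm\), which proves~\ref{i:rank}.

  Suppose moreover that \(P^{a}\) is faithful,
  so that \(\fm\cdot\ann_{A}(P)=0\).
  Let \(E\subset A\) be the image of the evaluation map
  \(\Hom_{A}(P,A)\otimes_{A}P\to A\).
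  The matrix~\(vu\) has entries in~\(E\) and satisfies \(u(\delta-vu)=0\).
  Multiplying by the adjugate,
  we see that \(\det(\delta-vu)\) kills~\(u\),
  and so \(\delta\det(\delta-vu)\) kills~\(P\).
  Thus \(\delta^{2}\det(\delta-vu)=0\),
  which gives \(\delta^{n+2}\in E\).
  By~\ref{i:rad}, we have \(\fm A\subset E\).
  Now if \(\fm\) kills \(P\otimes_{A}M\),
  then it kills~\(EM\), and hence it kills~\(M\).
  Since \(P^{a}\) is flat by~\eqref{e:factor}, this proves~\ref{i:flat}.

  It remains to prove the last assertion,
  which gives both converse implications.
  Choose an ideal~\(\fa\) with \(\fm\subset\sqrt{\fa}\)
  and \(\fm\not\subset\fa\), and let \(W\coloneqq V/\fa\).
  For each \(\delta\in\fm\),
  choose \(N_{\delta}\geq1\) with \(\delta^{N_{\delta}}\in\fa\), and let
  \begin{equation*}
    F\coloneqq W[x_{\delta,a},y_{\delta,a}\mid
    \delta\in\fm,\ 1\leq a\leq4N_{\delta}^{2}].
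  \end{equation*}
  For a finite set~\(I\), \(i\in I\), and \(f\in F\),
  we write \(f(i)\) for the copy of~\(f\)
  in the \(i\)th factor of \(F^{\otimes_{W}I}\).
  Let
  \begin{equation*}
    R_{I}\coloneqq
    \frac{F^{\otimes_{W}I}}
    {\bigl\langle\sum_{a}x_{\delta,a}(i)\,y_{\delta,a}(j)-[i=j]\delta
    \bigm|\delta\in\fm,\ i,j\in I\bigr\rangle}.
  \end{equation*}
  This is functorial for injections of finite sets, and \(R_{\emptyset}=W\).
  It is the tensor product over~\(W\), indexed by \(\delta\in\fm\),
  of algebras as in Lemma~\ref{l:split}.
  Tensoring their retractions, we find that
  \begin{equation}\label{e:inj}
    W\to R_{I}\text{ is injective for every }I.
  \end{equation}

  Write \(R_{r}\coloneqq R_{\{1,\dotsc,r\}}\), and consider the diagonal map
  \begin{equation*}
    \widetilde{A}\coloneqq\prod_{r\geq0}R_{r}
    \longrightarrow
    \widetilde{B}\coloneqq\prod_{r\geq0}R_{r}^{r}.
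  \end{equation*}
  Its factor at \(r=0\) is \(W\to0\).
  Let \(\tr\colon\widetilde{B}\to\widetilde{A}\)
  be the \(\widetilde{A}\)-linear map
  that sums the coordinates in each~\(R_{r}^{r}\).
  We map \(F\) to~\(\widetilde{B}\) by
  \(f\mapsto(f(1),\dotsc,f(r))_{r}\)
  and use the same notation for an element and its image.
  The defining relations of the~\(R_{r}\) show that
  the elements \(x_{\delta,a}\) and~\(y_{\delta,a}\)
  satisfy~\eqref{e:dual} in~\(\widetilde{B}\).

  Let \(A\subset\widetilde{A}\) be the \(W\)-subalgebra generated by \(\tr(F)\),
  and let \(B\subset\widetilde{B}\) be the image of \(A\otimes_{W}F\).
  Then \(\tr(B)\subset A\),
  so \(A^{a}\to B^{a}\) is finite \'etale by Lemma~\ref{l:etale}.
  We verify three further properties:
  \begin{enumerate}[label=(\alph*)]
    \item\label{s:rank}
      \(B^{a}\) is not of almost finite rank over~\(A^{a}\).
    \item\label{s:flat}
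      \(B^{a}\) is not faithfully flat over~\(A^{a}\).
    \item\label{s:inj}
      \(A\to B\) is injective.
  \end{enumerate}

  We start with~\ref{s:rank}.
  Since \(\fm^{2}\not\subset\fa\),
  there is \(\eps\in\fm\) with \(\eps\fm\not\subset\fa\).
  Suppose that \(\eps\fm\) kills \(\Lambda_{A}^{r}B\) for some~\(r\).
  Then it kills the determinant of any \(r\)~vectors
  in the image of \(B\to R_{r}^{r}\),
  and hence of any \(r\)~vectors in the \(R_{r}\)-span of this image.
  For \(\delta\in\fm\) and \(1\leq j\leq r\), the span contains
  \begin{equation*}
    \sum_{a}y_{\delta,a}(j)\cdot
    \bigl(x_{\delta,a}(1),\dotsc,x_{\delta,a}(r)\bigr),
  \end{equation*}
  which is \(\delta\) times the \(j\)th standard basis vector.
  Thus \(\eps\fm=\eps\fm^{r+1}\) maps to zero in~\(R_{r}\),
  contradicting~\eqref{e:inj}.

  To see~\ref{s:flat},
  let \(J\) be the kernel of the projection \(A\to R_{0}=W\).
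  It contains \(\tr(B)\), so \(\fm B\subset JB\) by~\eqref{e:dual}.
  Hence \(B^{a}\otimes_{A^{a}}W^{a}=0\), whereas \(W^{a}\neq0\).

  We turn to~\ref{s:inj}.
  An element \(z\in A\) can be written as a finite sum
  \begin{equation*}
    z=w+\sum_{l}\tr(f_{l,1})\dotsm\tr(f_{l,d_{l}})
    \qquad(w\in W,\ f_{l,s}\in F,\ d_{l}\geq1).
  \end{equation*}
  Its component in~\(R_{0}\) is~\(w\).
  Suppose that \(z\) maps to zero in~\(B\).
  Then all its other components vanish, and we must show that \(w=0\).
  Choose a nonempty finite set~\(I\) with \(\lvert I\rvert>d_{l}\) for all~\(l\).
  For \(S\subset I\), let \(z_{S}\in R_{I}\) be obtained from the expression above
  by replacing each \(\tr(f)\) with \(\sum_{i\in S}f(i)\).
  This is the image of the \(\lvert S\rvert\)th component of~\(z\)
  under \(R_{\lvert S\rvert}\simeq R_{S}\to R_{I}\).
  So \(z_{S}=0\) for \(S\neq\emptyset\), and
  \(\sum_{S\subset I}(-1)^{\lvert S\rvert}z_{S}=w\).
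  On the other hand, for \(0\leq d<\lvert I\rvert\) we have
  \begin{equation*}
    \sum_{S\subset I}(-1)^{\lvert S\rvert}
    \prod_{s=1}^{d}\sum_{i\in S}f_{s}(i)
    =\sum_{i_{1},\dotsc,i_{d}\in I}f_{1}(i_{1})\dotsm f_{d}(i_{d})
    \sum_{\{i_{1},\dotsc,i_{d}\}\subset S\subset I}(-1)^{\lvert S\rvert}
    =0.
  \end{equation*}
  Applying this to every term of~\(z_{S}\), including the constant one,
  we see that the same alternating sum is zero.
  Therefore \(w=0\) by~\eqref{e:inj}.
\end{proof}

\begin{example}\label{x:setups}
  Condition~\ref{i:rad} fails for the usual basic setups.
  If \(V\) is a nondiscrete valuation ring of rank one,
  of any characteristic, with maximal ideal~\(\fm\),
  take \(\fa=\langle\varpi\rangle\) for any nonzero \(\varpi\in\fm\).
  If \(\fm=\langle g^{1/p^{\infty}}\rangle\)
  for a nonunit nonzerodivisor~\(g\) with compatible \(p\)-power roots,
  take \(\fa=\langle g\rangle\).
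\end{example}

\begin{remark}\label{r:reduced}
  One can also arrange that no nonzero base change is of almost finite rank.
  In the notation of the proof, consider the reduced products
  \begin{equation*}
    A_{\infty}\coloneqq\widetilde{A}\Big/\bigoplus_{r}R_{r},
    \qquad
    B_{\infty}\coloneqq\widetilde{B}\Big/\bigoplus_{r}R_{r}^{r}.
  \end{equation*}
  We have \(A_{\infty}^{a}\neq0\) by~\eqref{e:inj},
  and \(A_{\infty}^{a}\to B_{\infty}^{a}\) is finite \'etale
  by Lemma~\ref{l:etale}.
  For every~\(s\), the first \(s\)~coordinates
  exhibit \(A_{\infty}^{s}\) as a direct factor of the ring~\(B_{\infty}\).
  This is therefore a finite \'etale cover
  with infinitely many pairwise disjoint sections.
\end{remark}

Remark~\ref{r:reduced} resembles the description of
Deligne's interpolation categories by ultraproducts~\cite{Del07,Har16}.
In characteristic zero, these categories themselves occur in almost ring theory,
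as do all other tensor categories.
Here a \emph{tensor category} over a field~\(k\)
is an essentially small abelian \(k\)-linear rigid symmetric monoidal category
whose unit~\(\one\) has endomorphism ring~\(k\).
Deligne proved that in characteristic zero
it has a fiber functor over a nonzero ordinary ring
exactly when the dimensions of all its objects
are nonnegative integers~\cite[Th\'eor\`eme~7.1]{Del90}.
We follow his method of taking global sections over an internal algebra.
Our algebra enforces only~\eqref{e:factor},
and so no condition on dimensions is needed.

\begin{theorem}\label{t:fiber}
  Let \(k\) be a field of characteristic zero.
  Suppose that \(V\) is a \(k\)-algebra
  and that the conditions of Theorem~\ref{t:main} fail.
  For any essentially small \(k\)-linear
  rigid symmetric monoidal category~\(\cC\),
  there are a \(V\)-algebra~\(A\)
  and a faithful \(k\)-linear symmetric monoidal functor
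  \begin{equation*}
    \omega\colon\cC\longrightarrow
    \{\text{almost finite projective \(A^{a}\)-modules}\}.
  \end{equation*}
  If \(\cC\) is a tensor category, \(\omega\) can be chosen to be exact.
\end{theorem}

\begin{proof}
  Let \(W=V/\fa\) be as in the proof of Theorem~\ref{t:main}.
  We embed \(\cC\) into a cocomplete \(k\)-linear
  symmetric monoidal category~\(\cD\)
  whose tensor product preserves colimits in each variable,
  and choose a commutative algebra~\(S_{0}\) in~\(\cD\)
  such that \(Y\to S_{0}\otimes Y\) is monic for every \(Y\in\cD\).
  In general, we take the category of \(k\)-linear presheaves
  with Day convolution and \(S_{0}\coloneqq\one\).

  If \(\cC\) is a tensor category, we take \(\cD\coloneqq\Ind(\cC)\) instead.
  There the tensor product is exact
  and every nonzero algebra has monic unit.
  By~\cite[Lemme~7.14]{Del90},
  each short exact sequence in~\(\cC\) splits
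  after extending scalars to some nonzero commutative algebra in~\(\cD\).
  We let \(S_{0}\) be the tensor product of such algebras,
  one for each isomorphism class of short exact sequences.
  Its unit is a filtered colimit of monomorphisms, hence monic.

  For \(X\) in a skeleton of~\(\cC\) and \(\delta\in\fm\),
  let \(S_{X,\delta}\) be the algebra over \(W\otimes_{k}\one\)
  provided by Lemma~\ref{l:internal} below.
  Let \(S_{1}\) be the tensor product of all of these over \(W\otimes_{k}\one\),
  and let \(S\coloneqq S_{0}\otimes S_{1}\).
  The retractions in that lemma combine to a retraction of
  \(W\otimes_{k}\one\to S_{1}\).
  Consequently:
  \begin{enumerate}[label=(\alph*)]
    \item\label{p:mono}
      \(W\otimes_{k}Y\to S\otimes Y\) is monic for every \(Y\in\cC\).
    \item\label{p:factor}
      For \(X\in\cC\) and \(\delta\in\fm\),
      the map \(\delta\cdot\id_{S\otimes X}\)
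      factors through a finite free \(S\)-module.
  \end{enumerate}

  Let \(\Gamma\coloneqq\Hom_{\cD}(\one,-)\).
  Then \(A\coloneqq\Gamma(S)\) is a commutative \(W\)-algebra,
  and \(\Gamma\) is a lax symmetric monoidal functor
  from \(S\)-modules to \(A\)-modules.
  We define \(\omega(X)\coloneqq\Gamma(S\otimes X)^{a}\),
  which is almost finite projective by~\ref{p:factor}.
  For \(S\)-modules \(M\) and~\(M'\), consider the natural map
  \begin{equation*}
    \Gamma(M)\otimes_{A}\Gamma(M')\longrightarrow\Gamma(M\otimes_{S}M').
  \end{equation*}
  Its kernel and cokernel are \(A\)-linear functors of~\(M\)
  that vanish on finite free modules.
  By~\ref{p:factor}, they are killed by~\(\fm\) when \(M=S\otimes X\).
  Hence \(\omega\) is symmetric monoidal.
  If \(\cC\) is a tensor category,
  \(S\otimes-\) sends short exact sequences to split ones,
  so \(\omega\) is exact.

  Finally, let \(f\colon X\to Y\) satisfy \(\omega(f)=0\).
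  Choose \(\delta,\eps\in\fm\) with \(\eps\delta\neq0\) in~\(W\),
  and write \(\delta\cdot\id_{S\otimes X}=uv\)
  with \(u\colon S^{n}\to S\otimes X\).
  The map~\(u\) is given by \(n\)~elements of \(\Gamma(S\otimes X)\),
  and \(\eps\) kills their images in \(\Gamma(S\otimes Y)\).
  Thus \(\eps(S\otimes f)u=0\), and so \(\eps\delta(S\otimes f)=0\).
  By~\ref{p:mono}, the map
  \(\eps\delta\otimes f\colon X\to W\otimes_{k}Y\) vanishes.
  Applying a \(k\)-linear form on~\(W\) that sends \(\eps\delta\) to~\(1\),
  we obtain \(f=0\).
\end{proof}

\begin{example}\label{x:odd}
  Gabber and Ramero study invertible modules
  at the end of~\cite[Section~4.4]{GR03}
  as a clue to what a counterexample to Question~\ref{q:rank} might look like.
  Applying Theorem~\ref{t:fiber} to finite-dimensional super vector spaces
  gives a nonzero commutative almost ring
  and an invertible module~\(L\)
  such that the symmetry of \(L\otimes L\) is~\(-1\).
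  It has \(\Sym^{2}L=0\),
  while \(\Lambda^{r}L\simeq L^{\otimes r}\) is invertible for every~\(r\).
  In particular, \(L\) is not of almost finite rank,
  so the assumption on \((V,\fm)\) in Theorem~\ref{t:fiber} is necessary.
\end{example}

\begin{example}\label{x:degree}
  For \(t\in k\), Deligne's category \(\Rep(S_{t})\)
  contains a commutative separable algebra of dimension~\(t\);
  see~\cite{Del07}.
  Its image under~\(\omega\)
  is a finite \'etale algebra over a nonzero almost ring
  whose degree, i.e., the trace of its identity, is~\(t\).
  For instance, there are finite \'etale algebras
  of degree~\(1/2\) and of degree~\(-1\).
\end{example}

\begin{remark}\label{r:char}
  Unlike Theorem~\ref{t:main},
  Theorem~\ref{t:fiber} does not hold in characteristic \(p>2\).
  Suppose that \(pA=0\) and that \(L\) is an \(A\)-module
  such that \(L^{a}\) is invertible with symmetry~\(-1\).
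  Then \(\fm\) kills \(x\otimes x\) for any \(x\in L\),
  and hence kills \(\xi(x)^{2}\) for any linear form~\(\xi\).
  By invertibility, the image in~\(A\) of any \(\delta\in\fm\)
  is a sum of elements of the form~\(\xi(x)\).
  So \(\delta^{p}\fm A=0\).
  Since the elements~\(\delta^{p}\) generate~\(\fm\), we get \(A^{a}=0\).
\end{remark}

\begin{lemma}\label{l:internal}
  Let \(k\) and~\(\cD\) be as in the proof of Theorem~\ref{t:fiber}.
  Let \(X\in\cD\) be dualizable,
  \(W\) a \(k\)-algebra, and \(\delta\in W\) nilpotent.
  There is a map of commutative algebras
  \(W\otimes_{k}\one\to S_{X,\delta}\) in~\(\cD\)
  with a \(W\)-linear retraction
  such that \(\delta\cdot\id_{S_{X,\delta}\otimes X}\)
  factors through a finite free \(S_{X,\delta}\)-module.
\end{lemma}

\begin{proof}
  Let \(T\coloneqq\one\oplus(X\oplus X^{\vee})\oplus\one\tau\),
  with the three summands placed in degrees \(0\), \(1\), and~\(2\).
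  We make the first summand the unit,
  multiply \(X\) and~\(X^{\vee}\) into~\(\one\tau\)
  by the evaluation pairing in either order,
  and let all other products of terms of positive degree be zero.
  This is commutative,
  and it is associative because triple products of such terms vanish.

  Consider the \(T\)-linear maps
  \(v\colon T\otimes X\to T\) and \(u\colon T\to T\otimes X\)
  induced by the inclusion \(X\subset T\)
  and by the coevaluation \(\one\to X^{\vee}\otimes X\subset T\otimes X\),
  respectively.
  The triangle identity gives \(uv=\tau\cdot\id_{T\otimes X}\).
  Choose \(n\geq1\) with \(\delta^{n+1}=0\).
  Let \(\tau_{1},\dotsc,\tau_{n}\) be the copies of~\(\tau\) in~\(T^{\otimes n}\),
  and let \(\sigma\) be their sum.
  Adding the \(n\) base changes of our factorization,
  we see that \(\sigma\cdot\id_{T^{\otimes n}\otimes X}\)
  factors through a free \(T^{\otimes n}\)-module of rank~\(n\).

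  The projection \(T\to\one\oplus\one\tau\) is linear over
  \(k[\tau]/\langle\tau^{2}\rangle\).
  So \(H\otimes_{k}\one\to T^{\otimes n}\) has an \(H\)-linear retraction,
  where
  \(H\coloneqq k[\tau_{1},\dotsc,\tau_{n}]/
  \langle\tau_{1}^{2},\dotsc,\tau_{n}^{2}\rangle\).
  In~\(H\), the power \(\sigma^{j}\)
  is \(j!\) times the \(j\)th elementary symmetric polynomial.
  Hence the subring of symmetric elements is
  \(H_{0}\coloneqq k[\sigma]/\langle\sigma^{n+1}\rangle\),
  and averaging over the symmetric group
  is an \(H_{0}\)-linear retraction \(H\to H_{0}\).
  Therefore \(S_{X,\delta}\coloneqq W\otimes_{H_{0}}T^{\otimes n}\),
  formed along \(\sigma\mapsto\delta\),
  has both required properties.
\end{proof}

\end{document}
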